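\documentclass[runningheads]{llncs}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Intersections Needed to Represent a String Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A {\em string graph} is the intersection graph of a family of simple curves in
the plane. Kratochv\'il and Matou\v sek found string graphs on $n$ vertices
that cannot be represented with fewer than $2^{cn}$ intersection points, while
a theorem of Schaefer and \v Stefankovi\v c shows that $2^{O(n^2)}$ points are
always enough. We prove that neither bound is sharp, and that the right answer
is $2^{\Theta(n\log n)}$. We also show that a drawing of $m$ edges, partitioned
into $k$ crossing-free classes, can be replaced by one with $m^{O(k)}$
crossings in which no new pair of classes cross.
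\end{abstract}

\section{Introduction}\label{intro}

A graph is called a {\em string graph} if one can assign to its vertices simple
curves in the plane, called {\em strings}, so that two strings meet if and only
if the corresponding vertices are adjacent. The notion goes back to the work of
Benzer~\cite{B59} in genetics and of Sinden~\cite{S66} on printed circuits.
Recognizing string graphs is NP-complete~\cite{K91,SSS03}.

For a long time, the recognition problem was not even known to be decidable,
because nobody could say how many times the strings may be forced to meet. In
1991, Kratochv\'il and Matou\v sek~\cite{KM91} constructed string graphs on $n$
vertices that require $2^{cn}$ intersection points, for some $c>0$. Upper
bounds were found ten years later by Pach and T\'oth~\cite{PT02} and by
Schaefer and \v Stefankovi\v c~\cite{SS04}. The argument of~\cite{SS04} gives a
bound that is exponential in the number of {\em edges}, and in terms of this
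parameter it has the right order in the exponent. In terms of the number of
{\em vertices}, it yields only $2^{O(n^2)}$. See~\cite[Sections 3--4]{M13} for
an exposition of both results.
\smallskip

Here we close the gap between $2^{cn}$ and $2^{O(n^2)}$, up to the constant
factor in the exponent.
\smallskip

First we fix the terminology. In a {\em representation} of a string graph, we
require that the strings are polygonal, any two have finitely many points in
common, and no three pass through the same point. Every string graph has such a
representation~\cite{M13}. Let $f(n)$ be the smallest number such that every
string graph on $n$ vertices has a representation with at most $f(n)$
intersection points. Since we can always add isolated vertices, $f$ is
non-decreasing. Our first theorem says that it grows faster than any
exponential function.

\begin{theorem}\label{lower}
There is a constant $c>0$ such that $f(n)\ge2^{cn\log n}$ for every
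sufficiently large $n$.
\end{theorem}

Apart from the value of $c$, this cannot be improved.

\begin{theorem}\label{upper}
There is a constant $C$ such that $f(n)\le2^{Cn\log n}$ for every $n\ge2$.
\end{theorem}

Karol~\cite{Ka25} studies {\em localised} representations, in which the number
of crossings on a string is bounded in terms of its degree $d$. A bound of the
form $2^{O(d)}$ would give $f(n)=2^{O(n)}$, so it is excluded by
Theorem~\ref{lower}. As we recall it, a bound depending on $d$ alone is stated
in~\cite{Ka25}. We therefore include, at the end of Section~\ref{spiders}, a
short independent example showing that no such bound exists. The example does
not affect bounds in terms of the {\em maximum} degree.
\smallskip

We deduce Theorem~\ref{upper} from a statement about multigraphs. In a
{\em drawing} of a multigraph, the edges are polygonal curves that do not cross
themselves and do not pass through vertices. They are in general position, so
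that apart from the vertices they meet only in finitely many proper crossings,
each involving two edges.

\begin{theorem}\label{colored}
Suppose that a multigraph $G$ with $m\ge2$ edges is drawn in the plane, and its
edges are colored with $k$ colors so that no two edges of the same color cross.
Then $G$ has a drawing with at most $m^{C'k}$ crossings, in which edges of
colors $a$ and $b$ cross only if some edges of colors $a$ and $b$ crossed in
the original drawing. Here $C'$ is an absolute constant.
\end{theorem}

\noindent In particular, if the number of colors is fixed, then polynomially
many crossings suffice. The theorem of Schaefer and \v Stefankovi\v c gives
$m2^m$, regardless of the number of colors.
\smallskip

The proof of Theorem~\ref{colored} resembles the method by which Pach,
Tardos, and T\'oth~\cite{PTT20} bounded the number of non-homotopic loops with
few pairwise crossings. They describe a curve by its {\em signature}, the
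sequence of its crossings with a fixed system of curves. Cutting along some
members of the family, they obtain faces in which the problem is simpler, and
this leads to a recurrence relation. We also use signatures, but our recursion
runs over sets of colors, rather than over the number of holes, and each step
costs only a polynomial factor. Inside a face, we move a whole group of curves
by a single homeomorphism. Moves of this kind were used by Aougab, Biringer,
and Gaster~\cite{ABG17} to obtain a computable bound for a related problem on
curve graphs. Our homeomorphisms come from a theorem of Matou\v sek, Sedgwick,
Tancer, and Wagner~\cite{MSTW16}.

As in~\cite{KM91}, the construction for Theorem~\ref{lower} consists of levels,
each of which is forced to follow the previous one several times.
In~\cite{KM91}, a level doubles the number of crossings. We gain a factor of
order $\sqrt n$ per level, and we can still afford a linear number of levels,
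because most of the strings that a level needs are shared with other levels.
\smallskip

Section~\ref{spiders} contains the construction that proves
Theorem~\ref{lower}. In Section~\ref{rainbows}, we prove Theorem~\ref{colored}
and derive Theorem~\ref{upper} from it. One topological lemma needed there is
proved in the Appendix.

\section{Pegs and Spiders---Proof of Theorem~\ref{lower}}\label{spiders}

It is convenient to work with trees first, and to turn them into strings at the
end. A {\em scheme} consists of a finite set of {\em pegs}, a finite family of
{\em spiders}, each with a prescribed set of at least two pegs, and a list of
pairs of spiders that are said to be in {\em conflict}. In a {\em realization}
of the scheme, the pegs are distinct points in the plane. Every spider is a
polygonal tree whose leaves are precisely its own pegs, and which passes
through no other peg. Two spiders in conflict may meet only at their common
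leaves. There is no condition on the other pairs. When we speak of faces, we
regard the plane as part of the sphere.

Walking around a spider, we see its leaves in a cyclic order. If two spiders
are in conflict, then their common leaves appear around them in opposite cyclic
orders, as they do in a plane drawing of $K_{2,q}$.
\smallskip

Fix an even integer $u\ge8$. A {\em level} is the following scheme. Its pegs
are two {\em inputs} $s',t'$, two {\em outputs} $s,t$, and $6u$ {\em inner}
pegs $p_j,c_j,d_j$, where $1\le j\le2u$ and the indices are taken modulo $2u$.
It has five spiders, with the following pegs:
$$
\begin{array}{ll}
X:\ s'\mbox{ and all }p_j,c_j;\qquad\qquad & Y:\ t'\mbox{ and all }d_j;\\
W:\ s,t\mbox{ and all }p_j,d_j; & U:\ \mbox{all }c_j;\\
 & Q:\ \mbox{all }p_j,c_j,d_j.
\end{array}
$$
Each of $X,W$ is in conflict with each of $Y,U,Q$. A realization of a level is
{\em ordered} if, up to reversal, the cyclic orders of the leaves are
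\begin{align*}
&p_1,c_1,p_2,c_2,\dots,p_{2u},c_{2u}
&&\mbox{around $X$ (ignoring $s'$),}\\
&s,p_1,d_1,\dots,p_u,d_u,t,p_{u+1},d_{u+1},\dots,p_{2u},d_{2u}
&&\mbox{around $W$.}
\end{align*}

To obtain an ordered realization, place the outputs and the inner pegs on a
horizontal line, in the order
$$s,\ p_1,c_1,d_1,\ \dots,\ p_u,c_u,d_u,\ t,\ p_{u+1},c_{u+1},d_{u+1},\ \dots,\
p_{2u},c_{2u},d_{2u}.$$
Draw $X$ and $W$ as straight-line stars below the line, and $Y,U,Q$ as
straight-line stars above it. Put $s'$ on the bottom side and $t'$ on the top
side of a rectangle containing everything else in its interior. We call this
picture the {\em model}; see Fig.~\ref{model}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.8cm,y=0.65cm]
\foreach \x in {1,2,4,5,8,9,11,12} \draw[dashed] (4,-2.5)--(\x,0);
\foreach \x in {0,1,3,4,6,7,8,10,11,13} \draw[thick] (9,-2.5)--(\x,0);
\foreach \x in {2,5,9,12} \draw[thick] (4,2.5)--(\x,0);
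\foreach \x in {3,6,10,13} \draw[dashed] (9,2.5)--(\x,0);
\draw[dashed] (4,-2.5)--(4,-3.3) node[below]{$s'$};
\draw[dashed] (9,2.5)--(9,3.3) node[above]{$t'$};
\node[below left] at (4,-2.5) {$X$};
\node[below] at (9,-2.5) {$W$};
\node[above] at (4,2.5) {$U$};
\node[above right] at (9,2.5) {$Y$};
\foreach \x/\nm in {0/s,1/p_1,2/c_1,3/d_1,4/p_2,5/c_2,6/d_2,7/t,%
8/p_3,9/c_3,10/d_3,11/p_4,12/c_4,13/d_4}
\node[circle,draw,fill=white,inner sep=0pt,minimum size=4.2mm]
at (\x,0) {\scriptsize$\nm$};
\end{tikzpicture}
\caption{The model of a level, shown for $u=2$. The spider $Q$ is omitted.}
\label{model}
\end{center}
\end{figure}

\begin{lemma}\label{level}
In an ordered realization of a level, let $\gamma$ be a simple arc from $s$ to
$t$ that has no other point on $U\cup W$. Then there are $u/2$ distinct faces
of $X\cup U\cup W$, in each of which $\gamma$ meets $Y$.
\end{lemma}

\noindent{\bf Proof.}
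The peg $d_j$ is a vertex of degree one in the plane graph $X\cup U\cup W$, so
it is incident to a single face, $C_j$. We show first that the faces $C_j$ with
even $j$ are distinct.

The plane graph $X\cup W$ is connected, so its faces are open discs. Apart from
its leaves, $Q$ lies in one of them, $F$. Every $c_j$ and every $d_j$ has
degree one in $X\cup W$. Hence, it occurs exactly once on the boundary walk of
$F$ and is incident to no other face. It follows that $U$, apart from its
leaves, also lies in $F$. Since $Q$ is in conflict with both $X$ and $W$, the
cyclic order around $Q$ is, up to reversal,
$$p_1,\{c_1,d_1\},\ p_2,\{c_2,d_2\},\ \dots,\ p_{2u},\{c_{2u},d_{2u}\},$$
where only the order within the braces is unknown. The boundary walk of $F$
visits the pairs $\{c_j,d_j\}$ in the same cyclic order. Thus, if $j\ne j'$ are
even, then $d_j$ and $d_{j'}$ separate $c_{j-1}$ from $c_{j+1}$ along this
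walk. Every arc in $F$ from $d_j$ to $d_{j'}$ must therefore meet the path in
$U$ from $c_{j-1}$ to $c_{j+1}$. This means that $C_j\ne C_{j'}$.
\smallskip

The arc $\gamma$ and the path in $W$ from $s$ to $t$ form a simple closed curve
$J$. The rest of $W$ is disjoint from $J$. By the cyclic order around $W$, the
pegs $d_1,\dots,d_u$ lie on one side of $J$, and $d_{u+1},\dots,d_{2u}$ on the
other. The spider $U$ is disjoint from $J$, so there are $u/2$ even indices $j$
for which $J$ separates $d_j$ from $U$.

Take such an index $j$, and follow the path in $Y$ from $d_j$ to $d_{j'}$, for
some even $j'\ne j$. Its interior avoids $X\cup W$, starts in $C_j$, and ends
in $C_{j'}$, so it meets $U$. Before it first does so, it stays in $C_j$ and it
crosses $J$. The crossing point is not on $W$, so it is on $\gamma$.
\hfill$\Box$
\medskip

Next, we take $\ell=u^2$ levels and build a {\em tower} from them. The spiders
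of level $i$ are denoted by $X_i,Y_i,U_i,W_i,Q_i$ and its outputs by $s_i,t_i$.
For $i<\ell$, the inputs $s',t'$ of level $i+1$ are the pegs $s_i,t_i$, and we
add the following conflicts:
\begin{itemize}
\item[(a)] each of $U_i,W_i$ with each of $X_{i+1},Y_{i+1},U_{i+1},W_{i+1}$;
\item[(b)] each of $X_i,Y_i$ with each of $X_{i+1},Y_{i+1}$.
\end{itemize}
Finally, we add a spider $Z$ with pegs $s_\ell,t_\ell$, which is in conflict
with $U_\ell$ and $W_\ell$.

\begin{lemma}\label{tower}
If every level is ordered in a realization of the tower, then $Z$ and $X_1$
have at least $\frac12(u/2-2)^\ell$ points in common.
\end{lemma}

\noindent{\bf Proof.}
An {\em $i$-passage} is a simple arc with one end on $X_i$ and the other on
$Y_i$, whose interior avoids $X_i\cup Y_i$ and, for $i>1$, also
$U_{i-1}\cup W_{i-1}$.

Let $\gamma$ be a simple arc from $s_i$ to $t_i$ with no other point on
$U_i\cup W_i$. In each of the $u/2$ faces given by Lemma~\ref{level}, select a
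point of $\gamma\cap Y_i$. Start at the point selected in a face $C$, and
follow $\gamma$ towards another selected point, until the boundary of $C$ is
reached. This happens at a point of $X_i$. Keeping only the part after the last
visit to $Y_i$, we get an arc from $Y_i$ to $X_i$ whose interior lies in
$C\setminus Y_i$. For $i>1$, the sets $U_{i-1}$ and
$W_{i-1}\setminus\{s_{i-1}\}$ are connected and disjoint from
$X_i\cup U_i\cup W_i$, so each of them lies in a single face, while
$s_{i-1}\in X_i$. Discarding at most two faces, we find in $\gamma$ at least
$u/2-2$ $i$-passages with disjoint interiors. Each of them lies between two
points of $\gamma\cap Y_i$.
\smallskip

For $i=\ell$, this applies to $\gamma=Z$. Now let $i<\ell$, and let $\sigma$ be
an $(i+1)$-passage. Extend it within $X_{i+1}$ to $s_i$, and within $Y_{i+1}$
to $t_i$. The result is a simple arc $\gamma$ which, by (a), has no other point
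on $U_i\cup W_i$. By (b), all points of $\gamma\cap Y_i$ belong to $\sigma$.
Therefore, $\sigma$ contains $u/2-2$ $i$-passages with disjoint interiors.

By induction, $Z$ contains $(u/2-2)^\ell$ $1$-passages with disjoint interiors.
Each has an end on $X_1$, and no point is an end of more than two of them.
\hfill$\Box$
\medskip

We still have to force the levels to be ordered. The next lemma does this for
many spiders at once, at a cost that is the {\em sum}, and not the product, of
the number of spiders and the number of their leaves.

\begin{lemma}\label{sorter}
In a realization of a scheme, let $R_1,\dots,R_u$ be pairwise disjoint spiders.
Let $q\ge3$, and for every $i$ let $h_{i,1},\dots,h_{i,q}$ be leaves of $R_i$,
listed in clockwise order.

Then the scheme and its realization can be extended by $q$ pegs and $q+u$
spiders so that, in every realization of the extended scheme,
$h_{i,1},\dots,h_{i,q}$ appear around $R_i$ in this cyclic order or its
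reverse. The new spiders are in conflict only with one another and with
$R_1,\dots,R_u$. They end only at the pegs $h_{i,j}$ and at the new pegs, two
of them at each.
\end{lemma}

\noindent{\bf Proof.}
The new pegs are $z_1,\dots,z_q=z_0$. For $1\le j\le q$, add a spider $K_j$
with pegs $z_{j-1},z_j,h_{1,j},\dots,h_{u,j}$. For $1\le i\le u$, add a spider
$V_i$ with pegs $h_{i,1},\dots,h_{i,q}$. Any two of $K_1,\dots,K_q$ are in
conflict, and $V_i$ is in conflict with $R_i$ and with every $K_j$.

In any realization, the paths from $z_{j-1}$ to $z_j$ in $K_j$ form a simple
closed curve $J$. Prolong $V_i$ from each leaf $h_{i,j}$, within $K_j$, until
it reaches $J$. We obtain a tree that meets $J$ only at its leaves. Hence, its
leaves appear around it in the order in which they lie on $J$. The spider $R_i$
is in conflict with $V_i$, so it has the same cyclic order, up to reversal.
\smallskip

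It remains to draw the new spiders. After applying a homeomorphism of the
plane, we can assume that $h_{i,j}=(j,i)$, and that $R_i$ lies in the rectangle
$[0,q+1]\times[i-\frac12,i]$ and meets its top side only at the points
$h_{i,j}$. Let $K_j$ consist of the vertical segment from $(j-\frac13,0)$ to
$(j-\frac13,u)$ and the horizontal segments that connect it to the points
$h_{i,j}$. Join the lower ends of consecutive vertical segments along the
horizontal axis, and join the last one to the first one below the axis. Place
$z_j$ inside the $j$th connection, and give its two parts to $K_j$ and to the
cyclically next spider. Let $V_i$ consist of a horizontal segment at height
$u+1$ and $q$ legs. The $j$th leg descends along the line $x=j+\frac13$ to
height $i$, and then runs horizontally to $h_{i,j}$. All conflicts are
respected, and after a small perturbation no spider passes through a peg that
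is not its own. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{lower}.}
We proceed in four steps.
\smallskip

{\em Step 1: Drawing the tower.} Every level will be the image of the model
under an orientation preserving homeomorphism. We also make sure that the
spiders $U_1,W_1,U_2,W_2,\dots$ are pairwise disjoint, and so are
$X_1,Y_1,X_2,Y_2,\dots$.

Let level 1 be the model, and suppose that levels $1,\dots,i$ have been drawn.
The forest $U_1\cup W_1\cup\dots\cup U_i\cup W_i$ does not separate the plane.
Thus, there is a thin closed disc with $s_i$ and $t_i$ on its boundary, which
contains no other point of this forest and no other peg. Map the rectangle of
the model onto this disc, taking $s',t'$ to $s_i,t_i$. In the model, $X$ and
$Y$ are disjoint trees that touch the boundary only at $s'$ and $t'$,
respectively. Hence, the map can be chosen so that their images lie in
arbitrarily small neighborhoods of $s_i$ and $t_i$, where they avoid all
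earlier spiders $X_j,Y_j$. This defines level $i+1$, and (a) and (b) are
respected. At the end, we draw $Z$ in the complement of the forest.
\smallskip

{\em Step 2: Forcing the orders.} Divide the tower into $u$ {\em blocks}, each
consisting of $u$ consecutive levels. In each block, apply Lemma~\ref{sorter}
twice: to the spiders $X_i$ with $q=4u$, and to the spiders $W_i$ with
$q=4u+2$. The new spiders are regarded as members of that block, and $Z$ as a
member of the last block. In any realization of the resulting scheme, all
levels are ordered.

The number of spiders is $5u^2+1+u(10u+2)\le16u^2$. The spiders that now end at
the same peg are said to form a {\em bunch}. A bunch has at most $7$ members.
\smallskip

{\em Step 3: Sharing the pegs.} So far, we have used more than $u^3$ pegs. Call
an inner peg {\em reusable} if its level is neither the first nor the last one
of its block. A spider ending at a reusable peg is in conflict only with
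spiders of its own block. For $b=2,\dots,u$, in this order, we identify the
reusable pegs of block $b$ with the corresponding pegs of block 1, as follows.

Let $i$ be the last level of block $b-1$, and consider the forest
$$\Phi=U_i\cup W_i\cup X_{i+1}\cup Y_{i+1}.$$
Its complement is connected and contains all reusable pegs. Hence, there is a
piecewise linear homeomorphism $\psi$ of the plane which fixes $\Phi$ pointwise
and takes the reusable pegs of block $b$ to those of block 1. Apply $\psi$ to
the spiders of blocks $b,\dots,u$ and to their pegs, and leave the earlier
blocks in place. The only pegs common to these two parts were $s_i,t_i\in\Phi$.
The only conflicts between them are those listed in (a) and (b), and each of
them involves a spider contained in $\Phi$. Therefore, all conflicts are still
respected. Any unwanted incidence with a peg can be removed by a small
perturbation.

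Now we have $2u^2+2$ inputs and outputs, $12u^2$ inner pegs that are not
reusable, $6u(u-2)$ reusable pegs, and $u(8u+2)$ pegs from Step~2. This is at
most $28u^2$ in total. No two pegs of the same block were identified, and no
two spiders in conflict acquired a new common peg. Thus, the proofs of
Lemmas~\ref{level}--\ref{sorter} apply without change: in every realization of
the final scheme,
\begin{equation}\label{many}
|Z\cap X_1|\ge\tfrac12(u/2-2)^{u^2}.
\end{equation}

{\em Step 4: Passing to strings.} Clear a small disc around each peg. Draw in
it a segment, called the {\em core}, and seven disjoint segments sticking out
of the core, called {\em ports}. For each bunch at this peg separately, connect
its members to distinct ports by disjoint curves, each of which avoids the core
and the other ports. Members of different bunches may cross or may use the same
port, but they are not in conflict. Now spiders in conflict are disjoint.
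Replace each spider by a simple curve that runs closely around it and meets its
own ports, but no other port and no core. Let $H$ be the intersection graph of
these curves, the ports, and the cores. It is a string graph with at most
$16u^2+8\cdot28u^2=240u^2$ vertices.

Consider any representation of $H$. For each spider $R$ and each port used by
it, choose a piece of that port which joins the core to the string of $R$ and
whose interior avoids both. The cores are pairwise disjoint arcs, so we can
contract each of them to a point, which will be the peg. The string of $R$ and
the chosen pieces now form a tree, and we keep its smallest subtree that
contains the pegs of $R$. The ports are pairwise disjoint, and if two spiders
are in conflict, then their strings are disjoint and neither meets a port of
the other. Thus, we obtain a realization of the final scheme, and (\ref{many})
holds. No peg of $Z$ or $X_1$ is reusable, so each of their ports meets the
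string of only one spider. Hence, all points counted in (\ref{many}) are common
points of the strings of $Z$ and $X_1$.

We conclude that $f(240u^2)\ge\frac12(u/2-2)^{u^2}$ for every even $u\ge8$.
Choosing the largest even $u$ with $240u^2\le n$, the theorem follows.
\hfill$\Box$
\medskip

\noindent{\bf Remark.} Here is the example promised in the Introduction. Fix a
3-connected plane graph $G$ with three cycles that bound disjoint closed discs
$D_1,D_2,D_3$, such that $D_i$ contains an edge $e_i$ in its interior. Draw
three disjoint interleaved spirals $\alpha_0,\alpha_1,\alpha_2$. Place $G$ so
that each $e_i$ is a radial segment crossing them $3q$ times, in the order
$\alpha_0,\alpha_1,\alpha_2,\alpha_0,\dots$, and subdivide $e_i$ so that every
piece has one crossing. Replace the vertices by tiny strings, and the edges by
disjoint strings that meet the strings of their ends. Together with the
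spirals, they define a string graph in which every edge string has degree at
most~$5$.

Take any representation of this graph, and contract the vertex strings. By
Whitney's theorem, the three cycles again bound disjoint discs $D_i$ on the
sphere, and $D_i$ contains the strings of the pieces of $e_i$. If every $D_i$
had a component of $D_i\setminus(\alpha_0\cup\alpha_1\cup\alpha_2)$ bordering
on all three spirals, then we would get a plane graph with a $K_{3,3}$ minor.
So, in one of the discs, $D$, every component borders on at most two spirals.
Hence, there is a continuous map $D\to\RR/3\ZZ$ that takes $\alpha_j\cap D$ to
$j$ and every component into an arc $[j,j+1]$. Lift it to a map $D\to\RR$.
Walking through the $3q$ pieces in order, we meet the spirals at $3q$ different
values of the lift. Therefore, the spirals intersect $D$ in at least $3q$
components, and each of them reaches the boundary of $D$. As $G$ is fixed, some
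string of degree at most $5$ carries $\Omega(q)$ intersection points.

\section{Rainbows in Signatures\\---Proofs of Theorems~\ref{colored}
and~\ref{upper}}\label{rainbows}

Consider a drawing of $G$ as in Theorem~\ref{colored}. We can assume that $G$
has no isolated vertices and that $k\le m$. Two colors {\em conflict} if in
this drawing no edge of one crosses an edge of the other. In particular, every
color conflicts with itself. A nonempty set of colors is {\em connected} if the
conflicts define a connected graph on it.

Remove from the sphere a small open disc around every vertex, and denote the
remaining surface by $S$. All surfaces below are compact, connected subsurfaces
of the sphere with nonempty boundary, and all curves and maps are piecewise
linear. An {\em arc} of a surface $\Sigma$ is a simple curve that meets the
boundary $\partial\Sigma$ precisely at its two ends. Let
$b(\Sigma)=1-\chi(\Sigma)$, which is one less than the number of boundary
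components. A {\em cut system} of $\Sigma$ is a set of $b(\Sigma)$ disjoint
arcs that cut it into a disc. We fix a cut system $T$ of $S$ that avoids the
ends of the edges, and orient its arcs. Note that $|T|=b(S)<2m$.
\smallskip

From now on, the edges are arcs of $S$, and their $2m$ ends are never moved.
All homotopies keep the ends of the curves fixed. A drawing is {\em admissible}
if the edges and $T$ are in general position, and any two edges with
conflicting colors are disjoint. A {\em lens} is a closed disc in $S$ whose
boundary consists of a piece of an edge and a piece of another edge or of an
arc of $T$. An admissible drawing with no lens is called {\em taut}. Two
drawings are {\em homotopic} if they are homotopic edge by edge.

\begin{lemma}\label{taut}
Every admissible drawing is homotopic to a taut one.
\end{lemma}

\noindent{\bf Proof.}
If there is a lens, choose one that is minimal with respect to inclusion. Let
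its sides belong to an edge $e$ and to an arc $e'$. By minimality, neither $e$
nor $e'$ enters the lens, and every other piece of an edge or of $T$ inside it
runs from one side to the other. Reroute $e$ along the side formed by $e'$,
just outside the lens. Two crossings disappear, and otherwise $e$ crosses the
same arcs, the same number of times, as before. Thus, the drawing remains
admissible, and after finitely many steps no lens is left. \hfill$\Box$
\medskip

The {\em signature} of a path in a drawing is the word formed by the colors of
the edges that it crosses, in order. A {\em factor} of a word consists of
consecutive letters, while the letters of a {\em subsequence} need not be
consecutive. A word is a {\em chain} if any two consecutive letters in it
conflict. As in the theory of partially commutative words~\cite{CF69}, the
point of this definition is that the letters of a chain cannot be reordered.

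\begin{lemma}\label{chain}
Let $D$ be a taut drawing, and let $D'$ be an admissible drawing homotopic to
it. Let $\tau\in T$, and let $\tau'$ be a path in general position, homotopic
to $\tau$. If a chain is a subsequence of the signature of $\tau$ in $D$, then
it is also a subsequence of the signature of $\tau'$ in $D'$.
\end{lemma}

\noindent{\bf Proof.}
Lift $\tau$ and $\tau'$ to the universal cover of $S$, so that both lifts lead
from a point $x$ to a point $y$. Every lift of an edge divides the cover into
two parts. As $D$ has no lens, every lift of an edge of $D$ crosses the lift of
$\tau$ at most once; see~\cite[Lemma~1.8 and Section~1.2.7]{FM12}. Thus, the
letters of the chain come from distinct lifts $e_1,\dots,e_j$, each of which
separates $x$ from $y$. The lifts $e_i$ and $e_{i+1}$ are disjoint, because
their colors conflict. So, $e_{i+1}$ lies on the same side of $e_i$ as $y$.

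Let $e_i'$ be the lifted edge of $D'$ with the same ends as $e_i$. In a simply
connected surface, whether an arc separates two boundary points depends only on
its ends. Hence, $e_i'$ separates $x$ from $y$ and from the ends of $e_{i+1}'$.
Since $D'$ is admissible, $e_i'$ and $e_{i+1}'$ are disjoint, so $e_i'$
separates $x$ from the whole of $e_{i+1}'$. Therefore, the lift of $\tau'$
meets all of $e_1',\dots,e_j'$, and its first visits to them occur in this
order. \hfill$\Box$
\medskip

For a nonempty set of colors $B$, a {\em $B$-rainbow} in a word $w$ is a factor
that contains every color of $B$, and possibly others. Let $\rho_B(w)$ be the
maximum number of disjoint $B$-rainbows in $w$. This number does not increase
when we pass to a subsequence, and
\begin{equation}\label{subadd}
\rho_B(ww')\le\rho_B(w)+\rho_B(w')+1.
\end{equation}
Let $\mu_B(w)$ be the maximum of $\rho_B$ over all chains that are subsequences
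of $w$. For a drawing $D$, let $\rho_B(D)$ and $\mu_B(D)$ denote the sums of
these quantities over the signatures of the arcs of $T$. For a single color
$a$, the number $\mu_{\{a\}}(D)$ is simply the number of crossings between $T$
and the edges of color $a$.

If $B$ is connected, then walking around a spanning tree gives a {\em tour} of
$B$: a chain of length less than $2k$ that consists of colors of $B$, contains
all of them, and starts and ends with any prescribed one. A word with $2kj$
disjoint $B$-rainbows contains $j$ consecutive copies of a tour as a
subsequence, and these form a chain. Consequently, for every connected set $B$,
we have
\begin{equation}\label{compare}
\rho_B(D)\le2k(\mu_B(D)+2m).
\end{equation}

Now fix a taut drawing $D$ and a connected set $A$. Let $A^*$ be the set of
colors outside $A$ that conflict with some color of $A$. The edges whose colors
belong to $A$ are called {\em $A$-edges}, and those whose colors belong to
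$A^*$ are called {\em fences}. The fences divide the arcs of $T$ into
{\em segments}. A segment is {\em heavy} if its signature has at least $5k$
disjoint $A$-rainbows, and {\em light} otherwise.

Remove from $S$ a very thin open neighborhood of each fence and of each light
segment. The connected components of what remains are called {\em rooms}. Apart
from tiny crossing-free pieces at its ends, which we ignore, every heavy
segment is an arc of a room. The constants hidden in the $O$-notation are
absolute.

\begin{lemma}\label{room}
Every room $\Omega$ has a self-homeomorphism $\varphi$, fixing $\partial\Omega$
pointwise, with the following property. If the parts of the $A$-edges in
$\Omega$ are replaced by their images under $\varphi$, then every heavy segment
in $\Omega$ is homotopic, within $\Omega$, to a path whose signature has
$O(m^6)$ disjoint $A$-rainbows.
\end{lemma}

We postpone the proof to the Appendix, and turn to the recurrence relation.

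\begin{lemma}\label{recurrence}
Let $D$ be a taut drawing, and let $A$ be a connected set of colors. Let $M$ be
the maximum of $\mu_{A\cup\{h\}}(D)$ over all $h\in A^*$, or $0$ if $A^*$ is
empty. Then there is a taut drawing $D''$ such that
\begin{itemize}
\item[(i)] $\mu_B(D'')\le\mu_B(D)$ for every set of colors $B\not\subseteq A$;
\item[(ii)] $\mu_A(D'')+1\le c_0m^9(M+1)$, where $c_0\ge1$ is an absolute
constant.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Combine the maps given by Lemma~\ref{room} into a homeomorphism $\varphi$ of
$S$, which is the identity outside the rooms. Let $D'$ be obtained from $D$ by
applying $\varphi$ to the $A$-edges only. Perturbing $\varphi$, we can assume
general position. Since $\varphi$ fixes the fences, any two $A$-edges or fences
that were disjoint remain disjoint. No other edge has a color that conflicts
with a color of $A$. Hence, $D'$ is admissible. By Lemma~\ref{taut}, it is
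homotopic to a taut drawing $D''$.
\smallskip

To verify (i), take $\tau\in T$ and a chain $w$ that is a subsequence of its
signature in $D''$. By Lemma~\ref{chain}, $w$ occurs as a subsequence of the
signature of $\tau$ in $D'$. Fix such an occurrence. The signatures of $\tau$
in $D$ and $D'$ differ only in the letters of $A$ that come from heavy
segments.

The letters of $w$ that come from a given heavy segment form a factor $v$ of
$w$ with no letter in $A^*$. Since $v$ is a chain, either all of its letters
belong to $A$, or none of them does. If $v$ is nonempty and its letters belong
to $A$, replace it by a chain $v_1v_2$ over $A$ with the same first and last
letters, in which both $v_1$ and $v_2$ contain all colors of $A$. Two tours of
$A$, followed by a path in the graph of conflicts, give such a chain of length
at most $5k$. As the segment is heavy, $v_1v_2$ is a subsequence of its
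signature in $D$. After doing this for every heavy segment, we obtain a chain
$w^*$ that is a subsequence of the signature of $\tau$ in $D$.

Consider a family of disjoint $B$-rainbows in $w$. As $B\not\subseteq A$, none
of them is contained in a replaced factor $v$. If a rainbow enters $v$ from the
left and ends in it, let it now end with $v_1$. If a rainbow starts in $v$ and
leaves it to the right, let it now start with $v_2$. If it extends beyond $v$
on both sides, let it contain $v_1v_2$. No rainbow loses a color, and they
remain disjoint. Thus, $\rho_B(w^*)\ge\rho_B(w)$, and (i) follows.
\smallskip

For (ii), put $r=\sum_{h\in A^*}\rho_{A\cup\{h\}}(D)$. Each set $A\cup\{h\}$ is
connected, so (\ref{compare}) gives $r\le2k^2(M+2m)$. The signatures of the
arcs of $T$ in $D$ cannot have more than $r$ disjoint $A$-rainbows that each
contain a letter of $A^*$.

Call a segment {\em rich} if its signature in $D$ contains all colors of $A$.
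If a rich segment is not the last one on its arc, then, together with the next
letter, it gives an $A$-rainbow that contains a letter of $A^*$. Hence, there
are at most $r+2m$ rich segments. Every heavy segment is rich.

In each $\tau\in T$, replace the heavy segments by the paths given by
Lemma~\ref{room}, and call the resulting path $\tau'$. By Lemma~\ref{chain},
$\mu_A(D'')$ is at most the maximum number of disjoint $A$-rainbows in the
signatures of the paths $\tau'$ in $D'$. Fix a family of such rainbows. A rich
segment, or the path replacing it, contains $O(m^6)$ of them, and at most two
more overlap it or pass over it. The remaining rainbows are factors of the
original signatures, and none of them lies within a single segment. So, each
contains a letter of $A^*$, and their number is at most $r$. Altogether,
$$\mu_A(D'')\le r+(r+2m)\cdot O(m^6)=O(m^9(M+1)),$$
as required. \hfill$\Box$
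\medskip

\noindent{\bf Proof of Theorem~\ref{colored}.}
The original drawing is admissible, so we can start with a taut drawing. Apply
Lemma~\ref{recurrence} once to every connected set $A$, in decreasing order of
size, breaking ties arbitrarily. By (i), after $A$ has been processed, $\mu_A$
never increases again. Put $P=c_0m^9$. By (ii) and downward induction on $|A|$,
from this moment on we have
$$\mu_A+1\le P^{k-|A|+1}.$$
In particular, in the final drawing the edges of each color cross $T$ fewer
than $P^k$ times. Cut $S$ along $T$ into a disc. The edges fall into at most
$kP^k+m$ pieces, and no two pieces cross twice, for otherwise they would form a
lens. Hence, the number of crossings is at most $(kP^k+m)^2\le m^{C'k}$, for a
suitable constant $C'$. Putting back the discs around the vertices, and
choosing the point at infinity off the drawing, we obtain the desired drawing
of $G$. \hfill$\Box$
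\medskip

\noindent{\bf Proof of Theorem~\ref{upper}.}
Take a representation of a string graph on $n\ge2$ vertices. Mark the ends of
the strings and one common point of every intersecting pair. The marked points
divide each string into at most $n$ pieces. After a small perturbation, these
pieces form a drawing of a multigraph with at most $n^2$ edges. Color each edge
according to the string that contains it, and apply Theorem~\ref{colored} with
$k=n$.

In the new drawing, the edges of each color again form a simple curve. Two of
these curves that met originally still share a marked point. Two that were
disjoint have no common vertex and no crossing. Thus, we have represented the
same graph, with at most $n^{2C'n}+\binom n2$ intersection points. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ABG17} Aougab, T., Biringer, I., Gaster, J.: Determining the finite
subgraphs of curve graphs. arXiv:1702.04757 (2017)

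\bibitem{B59} Benzer, S.: On the topology of the genetic fine structure. Proc.
Natl. Acad. Sci. USA {\bf 45}, 1607--1620 (1959)

\bibitem{CF69} Cartier, P., Foata, D.: Probl\`emes combinatoires de commutation
et r\'earrangements. Lecture Notes in Mathematics, vol.~85. Springer (1969)

\bibitem{FM12} Farb, B., Margalit, D.: A Primer on Mapping Class Groups.
Princeton University Press (2012)

\bibitem{Ka25} Karol, N.: String graphs: product structure and localised
representations. arXiv:2511.15156 (2025)

\bibitem{K91} Kratochv\'il, J.: String graphs. II. Recognizing string graphs is
NP-hard. J. Combin. Theory Ser. B {\bf 52}, 67--78 (1991)

\bibitem{KM91} Kratochv\'il, J., Matou\v sek, J.: String graphs requiring
exponential representations. J. Combin. Theory Ser. B {\bf 53}, 1--4 (1991)

\bibitem{M13} Matou\v sek, J.: String graphs and separators. arXiv:1311.5048
(2013)

\bibitem{MSTW16} Matou\v sek, J., Sedgwick, E., Tancer, M., Wagner, U.:
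Untangling two systems of noncrossing curves. Israel J. Math. {\bf 212}, 37--79
(2016). arXiv:1302.6475

\bibitem{PTT20} Pach, J., Tardos, G., T\'oth, G.: Crossings between
non-homotopic edges. In: Graph Drawing and Network Visualization (GD 2020).
Springer (2020)

\bibitem{PT02} Pach, J., T\'oth, G.: Recognizing string graphs is decidable.
Discrete Comput. Geom. {\bf 28}, 593--606 (2002)

\bibitem{SSS03} Schaefer, M., Sedgwick, E., \v Stefankovi\v c, D.: Recognizing
string graphs in NP. J. Comput. System Sci. {\bf 67}, 365--380 (2003)

\bibitem{SS04} Schaefer, M., \v Stefankovi\v c, D.: Decidability of string
graphs. J. Comput. System Sci. {\bf 68}, 319--334 (2004)

\bibitem{S66} Sinden, F.W.: Topology of thin film RC circuits. Bell System
Tech. J. {\bf 45}, 1639--1662 (1966)

\end{thebibliography}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{room}}

Although the fences may cross a huge number of times, a single room has a
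simple boundary. This follows from Euler's formula.
\medskip

\noindent{\em Claim 1.} Let $\Gamma$ be a finite family of disjoint arcs of a
surface $\Sigma$, and let $\Sigma_0$ be one of the pieces obtained by cutting
along them. Mark $q$ points of $\partial\Sigma$, different from the ends of the
arcs. Suppose that every piece other than $\Sigma_0$ that is a disc with only
one copy of an arc on its boundary contains a marked point.

Then $b(\Sigma_0)\le b(\Sigma)$, and $\partial\Sigma_0$ contains at most
$2b(\Sigma)+q$ copies of arcs of $\Gamma$.
\medskip

\noindent{\bf Proof.}
Cutting along one arc either reduces $b$ by one, or gives two pieces whose
values of $b$ add up to the original one. This proves the first statement.

For the second, we can assume that $\Gamma$ is nonempty. For a piece $\Pi$, let
$d(\Pi)\ge1$ be the number of copies of arcs on its boundary. We have
$$\chi(\Sigma)=\sum_\Pi\chi(\Pi)-|\Gamma|
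=\sum_\Pi\left(\chi(\Pi)-\frac{d(\Pi)}2\right).$$
A term of the last sum is positive only if $\Pi$ is a disc with $d(\Pi)=1$, and
then it is equal to $\frac12$. Apart from $\Sigma_0$, there are at most $q$
such pieces. Hence, $\chi(\Sigma)\le1-d(\Sigma_0)/2+q/2$, which is the required
inequality. \hfill$\Box$
\medskip

Let us agree that a path running along $\partial S$ crosses an edge whenever it
passes one of its ends. This is what happens if the path is pushed slightly
into the interior of $S$.
\medskip

\noindent{\em Claim 2.} For every room $\Omega$, we have $b(\Omega)<2m$, and
the signature of any simple path in $\partial\Omega$ has $O(m^3)$ disjoint
$A$-rainbows.
\medskip

\noindent{\bf Proof.}
Let $\Omega_0$ be the component containing $\Omega$ at the stage when only the
neighborhoods of the fences have been removed. Removing the neighborhoods one
by one amounts to cutting along arcs, so
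$b(\Omega)\le b(\Omega_0)\le b(S)<2m$. The boundary of each surface obtained in
this way consists of {\em sides}, each running along one fence, along one light
segment, or along $\partial S$. Consecutive sides meet at {\em corners}.

First we count the corners of $\Omega_0$. Fix $h\in A^*$. Remove from $S$ only
the neighborhoods of the edges of color $h$, and let $\Sigma$ be the component
containing $\Omega_0$. These edges are disjoint, so each gives rise to at most
four corners of $\Sigma$. Mark the corners of $\Sigma$ and all ends of other
fences on $\partial\Sigma$, at most $4m$ points in total. The closure of
$\partial\Omega_0\setminus\partial\Sigma$ consists of disjoint arcs of $\Sigma$
and, possibly, closed curves. Let $\Gamma$ be the set of these arcs.

Suppose that some $\gamma\in\Gamma$ cuts off from $\Sigma$ a disc $\Delta$ that
contains neither $\Omega_0$ nor a marked point. The rest of the boundary of
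$\Delta$ is a path $\beta$ within a single side of $\Sigma$. Near one of its
ends, $\gamma$ runs along a fence $e$ whose color is not $h$. There $e$ lies in
$\Delta$ and meets $\beta$. As $\Delta$ contains no end of $e$, the path
$\beta$ must run along an edge $e'$ of color $h$, and $e$ must leave $\Delta$
again. It cannot cross $\gamma$, so it leaves through $\beta$. Then $e$ and
$e'$ form a lens, contradicting the assumption that $D$ is taut.

Thus, we can apply Claim~1 to the piece containing $\Omega_0$, which borders on
every arc of $\Gamma$. We get $|\Gamma|\le8m$. Every corner of $\Omega_0$ at
which a side along an edge of color $h$ ends is either a corner of $\Sigma$ or
an end of an arc of $\Gamma$. Summing over all $h\in A^*$, we find that
$\Omega_0$ has at most $20mk$ corners.
\smallskip

The light segments in $\Omega_0$ are disjoint arcs of $\Omega_0$, and $\Omega$
is one of the pieces into which they cut it. Mark the corners of $\Omega_0$.
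Suppose that a light segment cuts off a disc with no marked point. If the rest
of the boundary of this disc runs along a fence, we get a lens. If it runs
along $\partial S$, then the segment is a whole arc of $T$ which separates $S$.
Both are impossible. By Claim~1, at most $4m+20mk$ sides of $\Omega$ run along
light segments. Every corner of $\Omega$ is an end of such a side or a corner
of $\Omega_0$. So, $\Omega$ has $O(m^2)$ corners.

A side along a fence has no $A$-rainbow, because some color of $A$ conflicts
with the color of that fence. A side along a light segment has fewer than $5k$
disjoint $A$-rainbows, and a side along $\partial S$ has at most $2m$ letters.
Now the claim follows from (\ref{subadd}). \hfill$\Box$
\medskip

We need the following result of Matou\v sek, Sedgwick, Tancer, and
Wagner~\cite[Theorem~1.1]{MSTW16}. {\em Let $T_1$ and $T_2$ be two finite
families of arcs in a sphere with holes, each consisting of pairwise disjoint
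arcs. Then there is a self-homeomorphism $\varphi$ of the surface, fixing its
boundary pointwise, such that $\varphi(T_1)$ and $T_2$ have $O(|T_1||T_2|)$
crossings. The constant does not depend on the number of holes.}
\smallskip

Observe that for every finite family of disjoint arcs of $\Omega$ there is a
cut system disjoint from it. Indeed, add further disjoint arcs until all pieces
are discs. The arcs then connect all boundary components of $\Omega$. Select
some of them that form a spanning tree on the boundary components, and shift
them slightly to the side.

Pick a color $a\in A$. Let $T_1$ be a cut system of $\Omega$ disjoint from the
edges of color $a$, and let $T_2$ be a cut system disjoint from the heavy
segments, with all ends distinct. By Claim~2, both have fewer than $2m$ arcs.
Choose $\varphi$ so that $\varphi(T_1)$ and $T_2$ have $O(m^2)$ crossings, and
replace the parts of the $A$-edges in $\Omega$ by their images. We can assume
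that all curves are in general position.

Call a path {\em basic} if it is a simple path in $\partial\Omega$ or a piece
of an arc of $\varphi(T_1)$. A path of the first kind meets the $A$-edges just
as before, so it has $O(m^3)$ disjoint $A$-rainbows, by Claim~2. A path of the
second kind crosses no edge of color $a$, so it has none.

Let $\sigma$ be a heavy segment in $\Omega$. It lies in the disc obtained by
cutting $\Omega$ along $T_2$, so it can be pushed onto the boundary of this
disc. The resulting path consists of $O(m)$ simple paths in $\partial\Omega$
and of arcs of $T_2$, each used at most twice. The arcs of $\varphi(T_1)$
divide the arcs of $T_2$ into $O(m^2)$ pieces. Each piece lies in the disc
obtained by cutting $\Omega$ along $\varphi(T_1)$. Pushing it onto the boundary
of that disc, we replace it by $O(m)$ basic paths. Hence, $\sigma$ is homotopic
to a concatenation of $O(m^3)$ basic paths. By (\ref{subadd}), the signature of
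this concatenation has $O(m^6)$ disjoint $A$-rainbows, and the lemma is proved.
\hfill$\Box$

\end{document}
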